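# A Fourier-analytic proof of the limit shape theorem for growing extreme characters of $U(\infty)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin, Bufetov and Olshanski showed that the random signatures obtained by restricting growing extreme characters of $U(\infty)$ to $U(N)$ have a limit shape. We give a short proof of their theorem under the same hypothesis. We work with the Fourier transform of the empirical measure in place of its moments. This transform is an eigenvalue of a $q$-difference operator with $|q|=1$. One residue computation, used twice, gives its mean and variance exactly, and Lévy's continuity theorem then yields the limit. The convergence obtained is almost sure.

## 1. Introduction

When a large representation is split into irreducible components, most of its weight often sits on components whose labels look alike after rescaling. The model case is the regular representation of the symmetric group, for which Vershik–Kerov [VK] and Logan–Shepp [LS] found the limit shape of a typical Young diagram. This paper concerns a counterpart for unitary groups, due to Borodin–Bufetov–Olshanski [BBO].

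Let $\mathbb{GT}_N$ be the set of *signatures* $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$. They label the irreducible characters $\chi^\lambda$ of $U(N)$, which we normalize to equal $1$ at the identity. The positive and the negative coordinates of $\lambda$ form two Young diagrams, $\lambda^+$ and $\lambda^-$.

By the Edrei–Voiculescu theorem [Ed, Vo], an extreme character of $U(\infty)=\bigcup_N U(N)$ is the product, over the eigenvalues of the matrix, of a function

$$
\Phi(u)=e^{\gamma^+(u-1)+\gamma^-(u^{-1}-1)}\prod_{k\ge1}\frac{1+\beta_k^+(u-1)}{1-\alpha_k^+(u-1)}\cdot\frac{1+\beta_k^-(u^{-1}-1)}{1-\alpha_k^-(u^{-1}-1)} .
$$

The parameters are nonnegative, the four sequences are nonincreasing and summable, and $\beta_1^++\beta_1^-\le1$.

Choose one such function $\Phi_N$ for each $N$ and restrict the corresponding character to $U(N)$. Its expansion

$$
\prod_{j=1}^N\Phi_N(u_j)=\sum_{\lambda\in\mathbb{GT}_N}M_N(\lambda)\,\chi^\lambda(u_1,\dots,u_N),\qquad |u_1|=\dots=|u_N|=1, \tag{1.1}
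$$

defines a probability measure $M_N$ on $\mathbb{GT}_N$. Let $\lambda(N)$ be a random signature with this law.

The hypothesis of [BBO] is that, for some $\varepsilon>0$ and all large $N$, there are holomorphic functions $P_N$ on the disc $|z|<\varepsilon$ with

$$
\Phi_N(1+z)=e^{NP_N(z)},\qquad P_N\to P\ \text{ uniformly on this disc.} \tag{1.2}
$$

**Theorem 1.1** ([BBO]). *Under (1.2), the diagrams $\lambda^\pm(N)$, rescaled by $1/N$ along both axes, converge in probability to deterministic shapes that depend only on $P$.*

The precise form of the result uses the measures

$$
\mu_\lambda=\frac1N\sum_{j=1}^N\delta\Big(\frac{\lambda_j-j+1/2}{N}\Big),
$$

where $\delta(x)$ is the unit mass at $x$, and the function $Q(z)=1+z(1+z)P'(z)$.

**Theorem 1.2** ([BBO]). *Under (1.2), $\mu_{\lambda(N)}$ converges weakly, in probability, to a compactly supported probability measure $\sigma$. This measure is determined by its moments $m_0=1,m_1,m_2,\dots$, and the formal series*

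$$
\exp\big(z+m_1z^2+m_2z^3+\cdots\big)-1\qquad\text{and}\qquad z/Q(z) \tag{1.3}
$$

*are compositional inverses of each other.*

(The term $m_1z^2$ is misprinted as $m_1z$ in Theorem 1.2 of [BBO]. We follow Section 3.1 of that paper.)

The case where only $\gamma^+$ is nonzero goes back to Biane [Bi], and Borodin–Kuan [BK] predicted the answer when only $\gamma^\pm$ are nonzero. The proof in [BBO] relies on shifted symmetric functions and an enumeration of Eulerian graphs.

The simplest earlier proof known to us is that of Bufetov–Gorin [BG1, Theorem 5.1]; see also [BG2]. They compute moments by applying differential operators to (1.1), and their theorem also covers generating functions that factorize only asymptotically. Huang [Hu] extended this theory to Jack polynomials using the Nazarov–Sklyanin operators. All these proofs expand moments of arbitrary order and isolate the leading terms.

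Our proof needs no such expansion. We observe that $N$ times the Fourier transform of $\mu_\lambda$ at $t$ is the eigenvalue on $\chi^\lambda$ of a Macdonald difference operator [Ma, Chapter VI] with parameter $q=e^{it/N}$. This observable is bounded, and the limit $N\to\infty$ can be taken under the integral sign on fixed contours.

The tools themselves are known.

- Turning the action of Macdonald operators on product functions into contour integrals is the method of Borodin–Corwin [BC]. Aggarwal [Ag] developed its Schur case.
- Borodin–Petrov [BP, Sections 2–3] use the same operator for unitary groups, to obtain a density function that they study by steepest descent.
- Up to a change of variables, Proposition 4.1 below is a special case of formulas of Ahn [Ah2, Section 1.4], who applied them to edge fluctuations. We prove it from scratch.
- Macdonald operators have given limit shapes in other models [BoG, Ah1]. Exact formulas for exponential linear statistics are also a known route to Wigner's law [HT].

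Our contribution is to combine these tools with Lévy's theorem into a short and complete proof of Theorems 1.1 and 1.2.

## 2. Preliminaries

### 2.1. Characters of $U(N)$

Let $\mathbb T$ be the unit circle and $\Delta(u)=\prod_{j<k}(u_j-u_k)$. We need two facts about $\chi^\lambda$, viewed as a function on $\mathbb T^N$. First, it is continuous and $|\chi^\lambda|\le\chi^\lambda(1,\dots,1)=1$. Second, by Weyl's formula,

$$
\Delta(u)\,\chi^\lambda(u)=c_\lambda\det\big[u_k^{\lambda_j+N-j}\big]_{j,k=1}^N, \tag{2.1}
$$

where $c_\lambda$ does not depend on $u$.

### 2.2. Shapes of signatures

Put

$$
E_\lambda=\bigcup_{j=1}^N[\lambda_j-j,\ \lambda_j-j+1],\qquad w_\lambda(x)=x+2\,\mathrm{Leb}\big(E_\lambda\cap(x,\infty)\big).
$$

The function $w_\lambda$ is the *shape* of $\lambda$ in the sense of [BBO]. Its graph outlines $\lambda^+$ above the graph of $w_{(0,\dots,0)}$, and $\lambda^-$ below it. The convergence in Theorem 1.1 means uniform convergence of $N^{-1}w_{\lambda(N)}(Nx)$.

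**Lemma 2.1.** *Let $\lambda(N)\in\mathbb{GT}_N$ be deterministic, and suppose that $\mu_{\lambda(N)}\to\sigma$ weakly. Then $\sigma$ has a density bounded by $1$, and*

$$
N^{-1}w_{\lambda(N)}(Nx)\to x+2\sigma((x,\infty))\qquad\text{uniformly on }\mathbb R. \tag{2.2}
$$

*Proof.* Let $\nu_N$ be Lebesgue measure restricted to $N^{-1}E_{\lambda(N)}$. It arises from $\mu_{\lambda(N)}$ by spreading each atom over an interval of length $1/N$, so $\nu_N\to\sigma$ weakly. For open $U$ we get $\sigma(U)\le\liminf\nu_N(U)\le\mathrm{Leb}(U)$, which is the density bound.

The left side of (2.2) equals $x+2\nu_N((x,\infty))$. Distribution functions that converge weakly to a continuous distribution function converge uniformly, so (2.2) follows. ∎

### 2.3. Convergence of random measures

Write $\widehat\mu(t)=\int e^{itx}\mu(dx)$. For a complex random variable $Y$, let $\operatorname{Var}Y=\mathbf E|Y|^2-|\mathbf EY|^2$.

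We use Lévy's continuity theorem in the following form. If the Fourier transforms of probability measures converge pointwise to a function that is continuous at $0$, then this function is the Fourier transform of a probability measure.

**Lemma 2.2.** *Let $\mu_N$ be random probability measures on $\mathbb R$, defined on a common probability space. Suppose that for every real $t$*

$$
\mathbf E\,\widehat\mu_N(t)\to\varphi(t),\qquad \sum_N\operatorname{Var}\widehat\mu_N(t)<\infty,
$$

*and that $\varphi$ is continuous at $0$. Then $\varphi=\widehat\sigma$ for a probability measure $\sigma$, and almost surely $\mu_N\to\sigma$ weakly.*

*Proof.* Lévy's theorem, applied to the mean measures $\mathbf E\mu_N$, gives $\sigma$. For each $t$, the series $\sum_N|\widehat\mu_N(t)-\mathbf E\widehat\mu_N(t)|^2$ has finite expectation, so $\widehat\mu_N(t)\to\widehat\sigma(t)$ almost surely. By Fubini's theorem, with probability one this convergence holds for almost every $t$.

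Any $f\in C_c^\infty(\mathbb R)$ has the form $f(x)=\int g(t)e^{itx}dt$ with $g$ integrable. On the event just described, dominated convergence gives

$$
\int f\,d\mu_N=\int g\,\widehat\mu_N\,dt\to\int g\,\widehat\sigma\,dt=\int f\,d\sigma
$$

for all such $f$. Since all the measures have mass $1$, this implies weak convergence. ∎

## 3. Main result and discussion

### 3.1. The main result

Fix $r>0$ with $4r<\min(1,\varepsilon)$, and let $\Gamma_\rho$ denote the positively oriented circle $|\zeta-1|=\rho$. Set

$$
H(\zeta)=\zeta P'(\zeta-1)+\frac1{\zeta-1},\qquad\text{so that}\qquad H(1+z)=\frac{Q(z)}z .
$$

**Theorem 3.1.** *Assume (1.2), and realize the signatures $\lambda(N)$ on a common probability space in any way.*

*(i) There is a probability measure $\sigma$ with*

$$
\widehat\sigma(t)=\frac1{it}\oint_{\Gamma_r}e^{itH(\zeta)}\frac{d\zeta}{2\pi i\,\zeta},\qquad t\ne0, \tag{3.1}
$$

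*and almost surely $\mu_{\lambda(N)}\to\sigma$ weakly.*

*(ii) The measure $\sigma$ has compact support and is determined by its moments. For these moments, the two series (1.3) are inverse to each other.*

*(iii) The measure $\sigma$ has a density bounded by $1$, and (2.2) holds almost surely.*

Taking the $\lambda(N)$ independent, for instance, we obtain Theorem 1.2 from (i) and (ii), and Theorem 1.1 from (iii).

### 3.2. Comparison with the method of moments

The proof in [BG1] applies the operators $\Delta^{-1}\circ\sum_j(u_j\partial_{u_j})^k\circ\Delta$ to (1.1). The Leibniz rule produces many terms with poles on the diagonals $u_j=u_l$. One removes these poles by symmetrization and finds the terms of top order in $N$. The analysis is then repeated for the square of each operator.

Here the derivatives are replaced by a single shift $u_j\mapsto qu_j$, so there is no Leibniz expansion. The $N$ resulting terms are the residues of one function. The integrand is again a product over the variables, so the second application of the operator is an instance of the first. Concentration then comes from the one-line identity (4.8).

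This economy relies on the exact product form of (1.1), and we do not recover the more general theorem of [BG1]. Apart from (1.1), (1.2) and $\Phi_N(1)=1$, no property of $\Phi_N$ is used.

## 4. Proof of Theorem 3.1

### 4.1. Plan of the proof

Fix a real $t\neq0$, and take $N>|t|/r$ large enough for the representation in (1.2) to hold. Put

$$
q=e^{it/N},\qquad q^{1/2}=e^{it/(2N)},\qquad \kappa=q^{1/2}-q^{-1/2}.
$$

Then $0<|q-1|<r$. Since $|q^{\pm1}\zeta-1|=|\zeta-q^{\mp1}|$, we have

$$
\big|\,|q^{\pm1}\zeta-1|-|\zeta-1|\,\big|<r\qquad\text{for all }\zeta\in\mathbb C. \tag{4.1}
$$

Define

$$
X_t(\lambda)=N\widehat\mu_\lambda(t)=\sum_{j=1}^Nq^{\lambda_j-j+1/2},\qquad 
G_t(\zeta)=\frac{\Phi_N(q\zeta)}{\Phi_N(\zeta)}\Big(\frac{\zeta-q^{-1}}{\zeta-1}\Big)^N .
$$

Replacing $t$ by $-t$ replaces $q$, $\kappa$, $X_t$ by $q^{-1}$, $-\kappa$, $\overline{X_t}$. All expectations below refer to $M_N$.

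The theorem follows from two propositions. The first is exact, and the second contains all the asymptotic analysis.

**Proposition 4.1.** *For $\rho=r$ and for $\rho=3r$,*

$$
\mathbf EX_t=\frac1\kappa\oint_{\Gamma_\rho}G_t(\zeta)\frac{d\zeta}{2\pi i\,\zeta}. \tag{4.2}
$$

*Moreover,*

$$
\operatorname{Var}X_t=\oint_{\Gamma_{3r}}\oint_{\Gamma_r}\frac{q\,G_t(\zeta)\,G_{-t}(\eta)}{(q\zeta-\eta)^2}\,\frac{d\eta}{2\pi i}\,\frac{d\zeta}{2\pi i}. \tag{4.3}
$$

**Proposition 4.2.** *As $N\to\infty$, $G_t\to e^{itH}$ uniformly on $\Gamma_r\cup\Gamma_{3r}$.*

*Proof of Theorem 3.1.* (i) We have $N\kappa\to it$. By (4.2) and Proposition 4.2, $\mathbf E\,\widehat\mu_{\lambda(N)}(t)$ tends to the right side of (3.1). Expand the exponential there. Its constant term integrates to zero, because $\Gamma_r$ does not surround the origin. Hence the limit is

$$
\varphi(t)=\sum_{k\ge0}m_k\frac{(it)^k}{k!},\qquad\text{where}\quad m_k:=\frac1{k+1}\oint_{\Gamma_r}H(\zeta)^{k+1}\frac{d\zeta}{2\pi i\,\zeta}. \tag{4.4}
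$$

The function $\varphi$ is entire. Also $m_0=1$, so the convergence holds at $t=0$ as well.

In (4.3), the functions $G_{\pm t}$ are bounded uniformly in $N$ by Proposition 4.2, and $|q\zeta-\eta|>r$ by (4.1). Therefore $\operatorname{Var}\widehat\mu_{\lambda(N)}(t)=O(N^{-2})$ for each $t$. Lemma 2.2 now gives (i).

(ii) Since $\widehat\sigma=\varphi$ is smooth, $\sigma$ has moments of all orders, and they are the numbers $m_k$. By (4.4), $|m_k|\le CA^k$, where $A=\max_{\Gamma_r}|H|$. Any measure with these moments gives the set $\{|x|>B\}$ mass at most $C(A/B)^{2k}$ for every $k$, so it is supported in $[-A,A]$. Its Fourier transform is then the series (4.4), so it equals $\sigma$.

Let $v$ be the compositional inverse of $z/Q(z)$. The Lagrange inversion formula [St, Section 5.4] states that

$$
n\,[y^n]\,g(v(y))=[z^{n-1}]\,g'(z)Q(z)^n
$$

for any formal power series $g$ and any $n\ge1$. Substitute $\zeta=1+z$ in (4.4), and take $g(z)=\log(1+z)$ and $n=k+1$. This gives

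$$
m_k=\frac1{k+1}\,[z^k]\,\frac{Q(z)^{k+1}}{1+z}=[y^{k+1}]\log(1+v(y)).
$$

Thus $v(y)=\exp\big(\sum_{k\ge0}m_ky^{k+1}\big)-1$, as required.

(iii) Apply Lemma 2.1 on the almost sure event from (i). ∎

### 4.2. Proof of Proposition 4.1

Let $T_k$ be the operator that replaces $u_k$ by $qu_k$. At points $u\in\mathbb T^N$ with distinct coordinates, define

$$
\mathcal D_t=q^{-N+1/2}\,\Delta^{-1}\circ\sum_{k=1}^NT_k\circ\Delta
=q^{-1/2}\sum_{k=1}^N\Big(\prod_{j\ne k}\frac{u_k-q^{-1}u_j}{u_k-u_j}\Big)T_k . \tag{4.5}
$$

For a bounded function $a$ on $\mathbb{GT}_N$, put

$$
F_a(u)=\mathbf E\big[a(\lambda)\chi^\lambda(u)\big].
$$

This series converges uniformly on $\mathbb T^N$, since $|\chi^\lambda|\le1$. So $F_a$ is continuous, and $F_a(1,\dots,1)=\mathbf Ea$.

**Lemma 4.3.** *At points with distinct coordinates, $\mathcal D_tF_a=F_{aX_t}$.*

*Proof.* The operator $\sum_kT_k$ multiplies every monomial of the determinant (2.1) by $\sum_jq^{\lambda_j+N-j}$. Hence $\mathcal D_t\chi^\lambda=X_t(\lambda)\chi^\lambda$. The value $(\mathcal D_tF)(u)$ is a finite linear combination of values of $F$ on $\mathbb T^N$, so $\mathcal D_t$ commutes with the expectation. ∎

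**Lemma 4.4.** *Let $0<\rho<1$, and let $f$ be holomorphic and free of zeros in a neighborhood of the disc $|\zeta-1|\le\rho+r$. If $u_1,\dots,u_N\in\mathbb T$ are distinct and lie inside $\Gamma_\rho$, then*

$$
\mathcal D_t\prod_{j=1}^Nf(u_j)=\frac1\kappa\oint_{\Gamma_\rho}\frac{f(q\zeta)}{f(\zeta)}\prod_{j=1}^N\Big[f(u_j)\,\frac{\zeta-q^{-1}u_j}{\zeta-u_j}\Big]\frac{d\zeta}{2\pi i\,\zeta}.
$$

*Proof.* By (4.1), the only possible singularities on or inside $\Gamma_\rho$ are simple poles at the points $u_k$. The pole at $u_k$ contributes

$$
\frac{1-q^{-1}}{\kappa}\,f(qu_k)\prod_{j\ne k}\Big[f(u_j)\,\frac{u_k-q^{-1}u_j}{u_k-u_j}\Big].
$$

Since $(1-q^{-1})/\kappa=q^{-1/2}$, this is the $k$th term of (4.5) applied to $\prod_jf(u_j)$. ∎

*Step 1: the mean.* By (1.1), $F_1(u)=\prod_j\Phi_N(u_j)$. By (1.2), $\Phi_N$ is holomorphic and free of zeros in a neighborhood of the disc $|\zeta-1|\le4r$. So for $\rho\in\{r,3r\}$ the two lemmas give

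$$
F_{X_t}(u)=\frac1\kappa\oint_{\Gamma_\rho}\frac{\Phi_N(q\zeta)}{\Phi_N(\zeta)}\prod_{j=1}^Nf_\zeta(u_j)\,\frac{d\zeta}{2\pi i\,\zeta},
\qquad f_\zeta(x):=\Phi_N(x)\,\frac{\zeta-q^{-1}x}{\zeta-x}. \tag{4.6}
$$

Both sides are continuous in $u$. Hence (4.6) holds for all $u\in\mathbb T^N$ whose coordinates lie inside $\Gamma_\rho$, whether distinct or not. At $u=(1,\dots,1)$ it becomes (4.2).

*Step 2: the variance.* Let $u\in\mathbb T^N$ have distinct coordinates inside $\Gamma_r$. By Lemma 4.3, $F_{|X_t|^2}(u)=(\mathcal D_{-t}F_{X_t})(u)$. The right side involves values of $F_{X_t}$ only at points whose coordinates lie inside $\Gamma_{2r}$. We may therefore use (4.6) with $\rho=3r$ and apply $\mathcal D_{-t}$ under the integral sign.

For $\zeta\in\Gamma_{3r}$, the rational factor of $f_\zeta$ has its pole at $\zeta$ and its zero at $q\zeta$. By (4.1), both are at distance greater than $2r$ from $1$. So Lemma 4.4 applies to $f_\zeta$, with $\rho=r$ and with $-t$ in place of $t$:

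$$
F_{|X_t|^2}(u)=-\frac1{\kappa^2}\oint_{\Gamma_{3r}}\oint_{\Gamma_r}\frac{\Phi_N(q\zeta)}{\Phi_N(\zeta)}\,\frac{f_\zeta(q^{-1}\eta)}{f_\zeta(\eta)}\prod_{j=1}^N\Big[f_\zeta(u_j)\,\frac{\eta-qu_j}{\eta-u_j}\Big]\frac{d\eta}{2\pi i\,\eta}\,\frac{d\zeta}{2\pi i\,\zeta}.
$$

Insert the definition of $f_\zeta$ and let $u\to(1,\dots,1)$. We obtain

$$
\mathbf E|X_t|^2=-\frac1{\kappa^2}\oint_{\Gamma_{3r}}\oint_{\Gamma_r}G_t(\zeta)\,G_{-t}(\eta)\,\frac{(q^2\zeta-\eta)(\zeta-\eta)}{(q\zeta-\eta)^2}\,\frac{d\eta}{2\pi i\,\eta}\,\frac{d\zeta}{2\pi i\,\zeta}. \tag{4.7}
$$

Since $(q-1)^2=q\kappa^2$,

$$
\frac{(q^2\zeta-\eta)(\zeta-\eta)}{(q\zeta-\eta)^2}=1-\kappa^2\,\frac{q\,\zeta\eta}{(q\zeta-\eta)^2}. \tag{4.8}
$$

By (4.2), the term $1$ contributes $\mathbf EX_t\cdot\mathbf EX_{-t}=|\mathbf EX_t|^2$ to (4.7). The other term contributes the right side of (4.3). ∎

### 4.3. Proof of Proposition 4.2

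By (1.2) and Cauchy's estimates, $P_N'\to P'$ uniformly on the disc $|z|\le4r$. For $\zeta\in\Gamma_r\cup\Gamma_{3r}$, the segment from $\zeta-1$ to $q\zeta-1$ lies in this disc. Since $N(q-1)\to it$,

$$
\frac{\Phi_N(q\zeta)}{\Phi_N(\zeta)}=\exp\Big(N(q-1)\zeta\int_0^1P_N'\big(\zeta-1+s(q-1)\zeta\big)\,ds\Big)\longrightarrow e^{it\zeta P'(\zeta-1)} .
$$

Likewise, $N(1-q^{-1})\to it$ gives

$$
\Big(\frac{\zeta-q^{-1}}{\zeta-1}\Big)^N=\Big(1+\frac{1-q^{-1}}{\zeta-1}\Big)^N\longrightarrow e^{it/(\zeta-1)} .
$$

Both limits are uniform on the two circles, and their product is $e^{itH(\zeta)}$. ∎

## Appendix: Examples of limit measures

(a) *The trivial character.* Here $\lambda(N)=(0,\dots,0)$ and $P=0$. Formula (3.1) gives $\widehat\sigma(t)=(1-e^{-it})/(it)$. So $\sigma$ is uniform on $[-1,0]$, as it must be.

(b) *The one-sided Plancherel character.* Let $\gamma^+=\gamma N$ with $\gamma>0$, and let all other parameters vanish. Then $H(1+z)=\gamma+\gamma z+1/z$. The generating function of the Bessel functions $J_n$ turns (3.1) into

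$$
\widehat\sigma(t)=\frac{e^{i\gamma t}}{t}\sum_{n\ge1}(-i)^{n-1}\gamma^{-n/2}J_n(2\sqrt\gamma\,t).
$$

In particular $m_1=\gamma-\tfrac12$, in agreement with $\mathbf E\sum_j\lambda_j(N)=\gamma N^2$.
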